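\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title{A Local-to-Global Threshold for the Approximation\\ of Metric Spaces by Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $k$ points of an $n$-point metric space embed in a tree with distortion $c$. We ask how much distortion is needed to embed the whole space, and we prove that the answer changes abruptly when $c$ is of order $k^{1/4}$. If $c\ge 60k^{1/4}$, distortion $\Omega(n)$ may be needed, as if there were no hypothesis. If $c\le k^{1/4}/72$, distortion $O(n^{2/3})$ always suffices. For fixed $c>1$ and large $k$, the worst-case distortion grows like $n^{\alpha}$ with $\alpha$ between $\log c/\log k$ and $(2+o(1))\log c/\log k$. None of the bounds depends on the spread of the metric.
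\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Trees are used to summarize distance data in phylogenetics, in network measurement and in the design of algorithms. Whether a finite metric comes exactly from a tree can be decided by looking at four points at a time \cite{Bun}. Measured distances are never exact, and inspecting small samples can only show that each of them is close to some tree. These trees need not agree with one another. It is then natural to ask what they imply about the whole space.

Arora, Lov\'asz, Newman, Rabani, Rabinovich and Vempala \cite{ALN} began the systematic study of such local-to-global questions and answered the one for ultrametrics. If all $k$-point subsets have distortion at most $c$ into ultrametrics, then an $n$-point space has distortion at most about $c^{\log n/\log k}$, and this is essentially optimal. The distortion into ultrametrics is given by a simple formula involving chains of points. No such formula is available for general trees, which are the subject of this paper.

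\paragraph{Contribution.}
Let $F(n,k,c)$ be the worst distortion into trees of a space with at most $n$ points whose subsets of size at most $k$ have distortion at most $c$. Let $\alpha(k,c)$ be its exponent of growth in $n$. Every $n$-point space embeds with distortion $n-1$, so $\alpha\le1$. Our main result locates the point at which the local hypothesis starts to help, and gives the order of magnitude of the gain.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\em Let $k\ge4$ and $c>1$.
\begin{itemize}
\item[(i)] If $c\ge60k^{1/4}$, then $F(n,k,c)=\Theta(n)$.
\item[(ii)] If $c\le k^{1/4}/72$, then $F(n,k,c)=O(n^{2/3})$.
\item[(iii)] If $k\to\infty$, with $c$ bounded away from $1$ and $\log c=o(\log k)$, then
\[
\frac{\log c}{\log k}\le\alpha(k,c)\le(2+o(1))\frac{\log c}{\log k}.
\]
\end{itemize}
The implicit constants in (i) and (ii) may depend on $k$ and $c$.}

\medskip\noindent
The exponent for ultrametrics, about $\log c/\log k$, rises continuously to $1$ as $c$ approaches $k$. For trees it reaches $1$ much earlier, and it crosses from $2/3$ to $1$ while $c$ changes by a constant factor. We do not close the factor $2$ in (iii); see Section \ref{sec:disc}. The upper bounds have to overcome two difficulties.
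\begin{itemize}
\item[-] An obstruction to embedding may be a large cycle, a winding path, or two long paths running side by side, and it may use many more than $k$ points. We treat all three with one statement (Theorem \ref{thm:triang}): a closed chain of small $\ell_p$-energy has a triangulation with few large triangles.
\item[-] That statement yields a tree for each cluster of points at each scale, and these trees must be combined. Different clusters may overlap along long paths. We merge such clusters in an order given by a heavy path decomposition, which keeps their energy under control (Lemma \ref{lem:split}).
\end{itemize}

\paragraph{Related work.}
The closest earlier result for trees is due to Abraham et al.\ \cite{ABK}. They show that a multiplicative $\e$-relaxation of the four-point condition gives distortion $(1+\e)^{O(\log n)}$, and that the exponent has the right order. This is a multiplicative counterpart of Gromov's tree approximation lemma \cite{Gro}. It draws no benefit from larger subsets, and it improves on $n-1$ only when the local distortion is below an absolute constant. We know of no earlier bound for trees that improves with $k$. For embeddings into $\ell_1$ the picture is different: Charikar, Makarychev and Makarychev \cite{CMM} prove the bound $O(c\log(n/k))$.

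On the algorithmic side, B\u{a}doiu, Indyk and Sidiropoulos \cite{BIS} embed a space of optimal tree distortion $D$ and spread $\Phi$ with distortion $(D\log n)^{O(\sqrt{\log\Phi})}$. Their hypothesis is global. Our lower bounds use deformations of the cycle, whose linear distortion into trees was established by Rabinovich and Raz \cite{RR}.

At a single scale we use the quotient of a graph by the connected pieces of the level sets of the distance to a root. This is the layering partition of \cite{BCD}, whose error in hyperbolic graphs is bounded in \cite{CDE}. The same control of the error by the diameter of the fibres holds for Reeb graphs of geodesic spaces \cite{CS}.

\medskip
Section \ref{sec:prelim} fixes the terminology. The upper bound is proved in Section \ref{sec:upper}. Section \ref{sec:lower} gives the examples and derives the main theorem, and Section \ref{sec:disc} describes what remains open.

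\section{Preliminaries: tree metrics, chains and triangulations}\label{sec:prelim}

A {\em tree metric} on a finite set is a pseudometric obtained by mapping the set into a finite tree with edge lengths. The tree may have additional vertices.

\begin{definition}
A finite metric space $(X,d)$ has {\em tree distortion at most $D$} if it carries a tree metric $\tau$ with $d\le\tau\le Dd$. It is {\em $(k,c)$-tree-like} if each subset with at most $k$ points has tree distortion at most $c$.
\end{definition}

\begin{definition}
$F(n,k,c)$ is the supremum of the tree distortions of $(k,c)$-tree-like spaces with at most $n$ points, and
$\alpha(k,c)=\limsup_{n\to\infty}\log F(n,k,c)/\log n$.
\end{definition}

In a minimum spanning tree of $X$, every edge between $x$ and $y$ has length at most $d(x,y)$. Hence $F(n,k,c)\le n-1$. We use three other standard facts.
\begin{itemize}
\item[-] Finitely many pairwise intersecting subtrees of a tree have a common point.
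\item[-] The intersection graph of a finite family of subtrees is chordal, that is, each cycle of length at least four has a chord \cite{Gav}.
\item[-] If a symmetric real function $\mu$ satisfies $\mu(x,z)\ge\min(\mu(x,y),\mu(y,z))$ for all $x,y,z$, then $\mu(x,x)+\mu(y,y)-2\mu(x,y)$ is a tree metric. To see this, glue the half-lines $(-\infty,\mu(x,x)]$ along the half-lines $(-\infty,\mu(x,y)]$. In particular ultrametrics are tree metrics.
\end{itemize}

A {\em chain} is a finite sequence of points of $X$, and its {\em steps} are the pairs of consecutive points. It is a {\em $t$-chain} if all steps have length at most $t$. Given an exponent $p$, the {\em energy} of a collection of steps is the sum of the $p$-th powers of their lengths. A {\em subchain} consists of consecutive terms, whereas a {\em subsequence} may skip terms.

A {\em polygon} is a cyclic sequence of at least three points, with repetitions allowed. We draw its terms as the vertices of a convex polygon, so that sides, diagonals and triangulations have their usual meaning. The length $|e|$ of a side or diagonal is the distance in $X$ between its ends. A triangle is {\em $t$-large} if one of its edges is longer than $t$.

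The triangles of a triangulation are the nodes of its {\em dual tree}. A connected set of $j$ triangles forms a polygon with $j+2$ vertices. A {\em $t$-large component} is a maximal connected set of $t$-large triangles. Each side of such a component is either a side of the original polygon or has length at most $t$.

\section{Approximation of locally tree-like spaces}\label{sec:upper}

This section proves the following bound.

\begin{theorem}\label{thm:upper}
Let $c\ge1$, $0<\e\le1$ and $p>2$, and put $\lambda=(1+\e)^2c$. If
\begin{equation}\label{eq:k}
k\ge10^5\,\e^{-4}\lambda^{p+2},
\end{equation}
then $F(n,k,c)\le n^{2/(p+1)+o(1)}$ as $n\to\infty$.
\end{theorem}

We fix these parameters and a $(k,c)$-tree-like space $X$ with at most $n$ points, where $n\ge2$. Constants may depend on $k,c,\e,p$, but not on $X$ or $n$. We set
\[
q=\frac p{p-1}<2,\qquad U=\frac{8\lambda^{p-1}}{\e},\qquad\kappa=\Big(\frac\e\lambda\Big)^p .
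\]

\subsection{Triangulating polygons of small energy}

The hypothesis on $X$ is used only in this subsection. Its main consequence holds for polygons with any number of vertices.

\begin{theorem}\label{thm:triang}
Let $t>0$ and let $P$ be a polygon in $X$ with at most two marked sides. Assume that the marked sides have length at most $Ut$ and that the unmarked sides have energy at most $\kappa t^p$. Then $P$ has a triangulation in which the number of $t$-large triangles is at most
\begin{equation}\label{eq:large}
8\sum_{e\ \mathrm{marked}}\Big\lceil\frac{\lambda|e|}{\e t}\Big\rceil .
\end{equation}
\end{theorem}

We first treat polygons that lie in a tree.

\begin{lemma}\label{lem:tree}
Let $P$ be a polygon in a metric tree and let $s,\e>0$. Assume that all sides other than $e_1,\dots,e_b$ have length at most $s$. Then $P$ has a triangulation with at most $8\sum_i\lceil|e_i|/(\e s)\rceil$ triangles that are $(1+\e)s$-large.
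\end{lemma}

\begin{proof}
Call the $N$ vertices of $P$ old, and assign to each the closed ball of radius $s/2$ around it. Cut the geodesic spanned by $e_i$ into $\lceil|e_i|/(\e s)\rceil$ segments of length at most $\e s$, and insert on $e_i$ one new vertex for each segment. This gives a polygon $P'$ with $V=\sum_i\lceil|e_i|/(\e s)\rceil$ new vertices, in which consecutive vertices have intersecting subtrees. By chordality and induction, $P'$ has a triangulation all of whose edges join intersecting subtrees.

Call an edge mixed if it joins an old and a new vertex. Consider the triangulations of $P'$ in which mixed edges join intersecting subtrees and edges between old vertices have length at most $(1+\e)s$. Choose one with the fewest mixed edges. Suppose that a mixed diagonal $vx$ lies in triangles $vxx'$ and $vxx''$ whose only new vertex is $v$. The balls around $x'$ and $x''$ both meet the segment of $v$, so $x'$ and $x''$ are within $(1+\e)s$. Replacing $vx$ by $x'x''$ contradicts our choice. Thus, in a triangle with exactly one new vertex, each of the two mixed edges is a side of $P'$ or is shared with a triangle having two new vertices.

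The edges between new vertices do not cross, so there are at most $2V$ of them. Hence at most $4V$ triangles have two or more new vertices. These triangles have at most $8V$ mixed edges, and $P'$ has at most $2V$ mixed sides. So at most $5V$ triangles have exactly one new vertex. Of the $N+V-2$ triangles, at least $N-2-8V$ therefore have only old vertices. None of these is $(1+\e)s$-large. They extend to a triangulation of $P$, which has $N-2$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triang}]
Put $t'=(1+\e)t$ and $u=t'/\lambda=t/((1+\e)c)$. Unmarked sides have length at most $\e t/\lambda\le u$. We will use the following statement.

\smallskip
$(*)$ {\em A polygon with at most $k$ vertices, whose unmarked sides have length at most $u$, has a triangulation satisfying \eqref{eq:large}.}
\smallskip

\noindent
It follows by giving the vertices a tree metric $\tau$ with $d\le\tau\le cd$ and applying Lemma \ref{lem:tree} with $s=cu=t/(1+\e)$.

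We argue by induction on the number of vertices, for all $t$ simultaneously. By $(*)$ we may assume that there are more than $k$ vertices. The expression \eqref{eq:large} is at most
\[
M=16\lceil\lambda U/\e\rceil\le144\lambda^p/\e^2 .
\]
If the marked sides have length at most $\lambda t$, it is at most $M'=16\lceil\lambda^2/\e\rceil\le32\lambda^2/\e$.

{\em Step 1: a triangulation at scale $t'$.} Choose two consecutive sides, one marked and one unmarked if a marked side exists, and arbitrary otherwise. Cut off the triangle that they span and mark the resulting side. Its length is at most $Ut+\e t/\lambda\le Ut'$. The induction hypothesis at scale $t'$ applies to the remaining polygon. So $P$ has a triangulation with at most $M+1$ triangles that are $t'$-large.

{\em Step 2: a triangulation at scale $u$.} Weight each triangle by the energy of the unmarked sides of $P$ that it contains. The total weight is at most $\kappa t^p\le\lambda^p\kappa u^p$. Root the dual tree. Repeatedly select a deepest node whose remaining subtree has weight more than $\kappa u^p$, and discard that subtree. At most $\lambda^p$ nodes are selected, and each component of their complement has weight at most $\kappa u^p$.

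Select also the $t'$-large triangles, the triangles containing marked sides, and one arbitrary triangle. Finally, select the nodes of degree three in the smallest subtree containing those already selected. This at most doubles their number. The selected set $\mathcal S$ satisfies
\[
|\mathcal S|\le2(\lambda^p+M+4)\le298\lambda^p/\e^2 .
\]
Its complement has at most $3|\mathcal S|$ components, each adjacent to at most two nodes of $\mathcal S$.

Each component is a polygon with fewer vertices than $P$. At most two of its sides are diagonals of $P$, and these have length at most $t'=\lambda u\le Uu$. Mark them. The other sides have energy at most $\kappa u^p$. By induction at scale $u$, the component can be retriangulated with at most $M'$ triangles that are $u$-large. We obtain a triangulation of $P$ in which the number of $u$-large triangles is at most
\[
(3M'+1)|\mathcal S|\le97\cdot298\,\lambda^{p+2}/\e^3\le k-2 .
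\]

{\em Step 3: back to scale $t$.} Each $u$-large component of this triangulation has at most $k$ vertices. Its sides have length at most $u$, except possibly for marked sides of $P$. Retriangulate each component by $(*)$. A marked side belongs to at most one component, and the triangles outside the components are not $t$-large. This proves \eqref{eq:large}.
\end{proof}

The rest of the proof uses only the three properties in the next lemma.

\begin{lemma}\label{lem:K}
There is a constant $K\ge1$ such that the following hold for all $t>0$.
\begin{itemize}
\item[(A)] A polygon of energy at most $(t/K)^p$ has a triangulation with no $t$-large triangle.
\item[(B)] A chain from $x$ to $y$ of energy at most $(t/K)^p$ has a subsequence that is a $t$-chain from $x$ to $y$ with at most $K(1+d(x,y)/t)^q$ steps, all of whose points are within $K(d(x,y)+t)$ of $x$.
\item[(C)] Let $\gamma$ and $\gamma'$ be chains from $a$ to $b$ and from $a'$ to $b'$, of total energy at most $w^p$. If $d(a,a')\le t$, $d(b,b')\le t$ and $d(a,b)>Kt$, then some point of $\gamma$ is within $Kw$ of some point of $\gamma'$.
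\end{itemize}
\end{lemma}

\begin{proof}
Each statement remains true when $K$ is increased, so we treat them separately. Statement (A) is Theorem \ref{thm:triang} with no marked side.

(B) First assume that the energy is at most $\kappa t^p$ and that $d(x,y)\le Ut$. We claim that some subsequence is a $t$-chain from $x$ to $y$ with at most
\begin{equation}\label{eq:crude}
8\lceil\lambda d(x,y)/(\e t)\rceil+1
\end{equation}
steps. This is clear if $d(x,y)\le t$. Otherwise close the chain by a marked side $xy$ and apply Theorem \ref{thm:triang}. The other sides of the $t$-large component containing $xy$ form the required chain.

Next put $t_1=\e t/(8c)$, and assume that the energy is at most $\kappa t_1^p$ and that $d(x,y)\le Ut$. We show that $U^q$ steps suffice. Apply \eqref{eq:crude} at scale $t$. Then apply it at scale $t_1$ to the subchain spanned by each resulting step, which is allowed because $t\le Ut_1$. This gives a $t_1$-chain with at most
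\[
(73\lambda^p/\e^2)(73\lambda^2/\e^2)\le k-1
\]
steps. Embed its points in a tree with $d\le\tau\le cd$. The steps have $\tau$-length at most $\e t/8$, and the geodesic from $x$ to $y$ has length at most $cUt$.

Cut this geodesic into at most $\lceil cU/(1-\e/4)\rceil$ segments of length at most $(1-\e/4)t$. For each interior cut point $z$, take the first point of the chain whose projection on the geodesic is at or beyond $z$. The step leading to that point passes through $z$, so the point is within $\e t/8$ of $z$. Together with $x$ and $y$, these points form a subsequence that is a $t$-chain. Its number of steps is at most
\[
(1+\e/3)cU+1\le\lambda U\le U^q,
\]
since $\e cU\ge8$ and $U\ge\lambda^{p-1}$.

Finally, let $d(x,y)$ be arbitrary, with the energy still at most $\kappa t_1^p$. Let $j\ge0$ be least with $d(x,y)\le U^jt$, so that $U^j\le U(1+d(x,y)/t)$. Starting from the single step $xy$, refine all steps by the preceding argument at the scales $U^{j-1}t,\dots,Ut,t$ in turn. The final chain has at most $U^{qj}$ steps. Its points are within $\sum_{i<j}U^qU^it\le U^{q+j}t$ of $x$. This proves (B).

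(C) Take $K\ge\max(2\lambda/\e,\,4(M+2))$, and suppose that the distance between the two chains exceeds $Kw$. Then $t>Kw$, so the total energy is at most $\kappa(t/2)^p$. Form a polygon from $\gamma$, $\gamma'$ and the marked sides $aa'$ and $bb'$. By Theorem \ref{thm:triang} it has a triangulation with at most $M$ triangles that are $(t/2)$-large. Each $(t/2)$-large component has at most $M+2$ sides, all of length at most $t$, and so has diameter at most $(M+2)t$.

Call an edge from a vertex of $\gamma$ to a vertex of $\gamma'$ a rung. The rungs are linearly ordered from $aa'$ to $bb'$, and consecutive rungs lie in a common triangle. If all rungs were longer than $t/2$, then $a$ and $b$ would lie in one large component, contradicting $d(a,b)>Kt$. So let $a_1a_1'$ and $b_1b_1'$ be the first and last rungs of length at most $t/2$. Either $a_1=a$, or $a_1$ and $a$ lie in one large component. The same holds for $b_1$ and $b$. Hence
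\[
d(a_1,b_1)>Kt-2(M+2)t\ge Kt/2 .
\]
The subchains between these two rungs satisfy the same assumptions with $t/2$ in place of $t$. Iterating shows that $\gamma$ and $\gamma'$ are at distance zero, a contradiction.
\end{proof}

\subsection{The layering tree at one scale}

For a nonempty set $A\subset X$, let $\E(A)$ be the least number such that any two points of $A$ are joined by a chain in $A$ of energy at most $\E(A)$. We now show that $A$ resembles a tree at scales larger than $\E(A)^{1/p}$.

\begin{lemma}\label{lem:layer}
There is a number $L=O(\log n)$, $L\ge1$, with the following property. Let $C\subset X$ and $R>0$ satisfy $\E(C)\le(R/K)^p$. Then there are a rooted tree $T$ with edges of length one and a map $\pi$ from $C$ onto its nodes such that, for all $x,y,z\in C$:
\begin{itemize}
\item[(i)] if $d(x,y)\le R$, then $\pi x$ and $\pi y$ are equal or adjacent;
\item[(ii)] $d(x,y)\le(d_T(\pi x,\pi y)+L)R$;
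\item[(iii)] $d_T(\pi x,\pi y)\le K(1+d(x,y)/R)^q$;
\item[(iv)] if $\pi z$ is on the path from $\pi x$ to $\pi y$, then $d(x,z)\le K(d(x,y)+R)+LR$.
\end{itemize}
\end{lemma}

\begin{proof}
Join two points of $C$ when their distance is at most $R$, and let $h$ be the distance in this graph. By (B),
\[
d/R\le h\le K(1+d/R)^q .
\]
A closed walk with $j\ge3$ steps has energy at most $jR^p$. By (A), it has a triangulation whose edges have $d$-length at most $Kj^{1/p}R$, and hence $h$-length $O(j^{q/p})$.

{\em The graph is hyperbolic.} This is an instance of Gromov's principle that sublinear thinness implies hyperbolicity \cite{Gro}; we give the argument. Distances in this part and the next refer to $h$. Let $\sigma$ be the least integer such that, in every geodesic triangle, each vertex on a side is within $\sigma$ of the other two sides. Assume $\sigma\ge1$, and take $z\in[x,y]$ at distance exactly $\sigma$ from $Y=[x,w]\cup[w,y]$.

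Let $a\in[x,z]$ be at distance $\min(2\sigma,h(x,z))$ from $z$, and join $a$ by a geodesic to a nearest point $a'\in Y$. This geodesic has length at most $\sigma$ and stays at distance at least $\sigma$ from $z$. Define $b\in[z,y]$ and $b'\in Y$ in the same way. Then $a'$ and $b'$ are within $3\sigma$ of $z$, so $h(a',b')\le6\sigma$.

We can join $a'$ to $b'$ in at most $24\sigma$ steps while staying at distance at least $\sigma$ from $z$. If they lie on the same side of $Y$, or if $h(a',w)\le8\sigma$, simply follow $Y$. Otherwise take $v\in[a',w]$ at distance $8\sigma$ from $a'$. It is at distance at least $2\sigma$ from $[a',b']$, hence within $\sigma$ of some $v'\in[w,b']$. Follow $Y$ from $a'$ to $v$, a geodesic from $v$ to $v'$, and $Y$ from $v'$ to $b'$. The middle part is at distance at least $4\sigma$ from $z$, and the last part has length at most $15\sigma$.

We now have a closed walk of length at most $30\sigma$, made of $[a,z]$, $[z,b]$, and a third arc at distance at least $\sigma$ from $z$. Triangulate it as above. The triangles having a vertex on a given arc form a subtree of the dual tree, and the three subtrees intersect pairwise. So some triangle meets all three arcs. Since $z$ lies on a geodesic between its first two vertices, the third is within $O(\sigma^{q/p})$ of $z$. Thus $\sigma=O(\sigma^{q/p})$, and $q<p$ gives $\sigma=O(1)$.

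{\em The tree.} We follow \cite{BCD,CDE}. Fix $r\in C$ and call $h(r,x)$ the depth of $x$. Two points of depth $i$ are equivalent if a path through points of depth at least $i$ joins them. For a class of depth $i\ge1$, all neighbours of depth $i-1$ of its points lie in one class, its parent. This defines the rooted tree $T$ and the quotient map $\pi$. Property (i) holds, and so does (iii), since $d_T(\pi x,\pi y)\le h(x,y)$.

Let $x,y$ be equivalent points of depth $i$, joined by a path of depth at least $i$ with at most $n$ edges. Halving this path repeatedly shows that every vertex of a geodesic $[x,y]$ is within $\sigma'=\sigma\lceil\log_2n\rceil$ of it. A middle vertex $z$ of $[x,y]$ thus has depth at least $i-\sigma'$. It is within $\sigma$ of a vertex of $[r,x]\cup[r,y]$, and that vertex is within $\sigma'+\sigma$ of $x$ or $y$. Hence $h(x,y)\le2\sigma'+4\sigma+1$. Let $L=O(\log n)$ be an upper bound for this number that does not depend on $C$ or $R$.

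For (ii), follow geodesics from $x$ and $y$ towards $r$ until they reach the lowest common ancestor of $\pi x$ and $\pi y$. This gives $h(x,y)\le d_T(\pi x,\pi y)+L$. For (iv), the image of the $R$-chain given by (B) contains the path from $\pi x$ to $\pi y$. Some point of that chain is therefore in the class of $z$, and is within $LR$ of $z$ for the metric $d$.
\end{proof}

\subsection{Passing from one scale to the next}

A {\em $\delta$-cluster} is a nonempty set $C\subset X$ with $\E(C)\le8|C|\delta^p$. Put
\[
D_0=K(8n)^{1/p},\qquad R=D_0\delta .
\]
In this subsection we fix a $\delta$-cluster $C$, together with the tree $T$ and the map $\pi$ that Lemma \ref{lem:layer} provides at scale $R$.

Any $x,y\in C$ are joined by a chain of distinct points of energy at most $8|C|\delta^p$. Its steps are at most $R$, and by H\"older's inequality its length is at most $8|C|\delta$. Move along it by jumping each time to the last point within chain length $R$. Two consecutive jumps cover length more than $R$, so
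\begin{equation}\label{eq:size}
d_T(\pi x,\pi y)\le1+16|C|/D_0 .
\end{equation}

\paragraph{Hubs and gates.}
We use the heavy path decomposition \cite{ST}, with the root drawn at the top. Each non-leaf node of $T$ chooses a child with the most descendants, and the edge to that child is heavy. The other edges are light. The heavy edges partition the nodes into {\em heavy paths}, some of which are single nodes. The {\em generation} of a heavy path is the number of light edges between it and the root. It is less than $\nu=\lfloor\log_2n\rfloor+1$. Set
\[
\ell_1=\lceil K^p\nu\rceil,\qquad\ell_2=\lfloor K(1+KL)^q\rfloor+1,\qquad\ell=\ell_1\ell_2 .
\]
On each heavy path, the nodes whose distance from the first (highest) node is a multiple of $\ell$ are called {\em hubs}. A {\em gate} is the segment between two consecutive hubs. Hubs and gates inherit the generation of their path. A set $A\subset C$ {\em traverses} a gate if $\pi(A)$ contains all its nodes.

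\begin{lemma}\label{lem:split}
For $0<\delta'\le\delta$, the set $C$ has a partition into $\delta'$-clusters, called parts, with these properties:
\begin{itemize}
\item[(i)] points at distance at most $\delta'$ lie in the same part;
\item[(ii)] the image of each part is a subtree of $T$;
\item[(iii)] each gate is traversed by at most one part.
\end{itemize}
If distinct points of $C$ are always more than $\delta'$ apart, the parts are singletons.
\end{lemma}

\begin{proof}
In a $\delta'$-cluster $A\subset C$, chains of energy at most $\E(A)$ have steps at most $R$. So $\pi(A)$ is a subtree. We first show that two $\delta'$-clusters $A,A'\subset C$ traversing the same gate satisfy
\begin{equation}\label{eq:rung}
d(A,A')^p\le(\E(A)+\E(A'))/\nu .
\end{equation}
Cut the gate into $\ell_1$ segments of length $\ell_2$. Take a chain in $A$, of energy at most $\E(A)$, whose image goes from the upper end of the gate to the lower end. Cutting at the first visits to the ends of the segments gives one subchain for each segment, and these have no step in common. Do the same in $A'$. For some segment, the two subchains have total energy at most $(\E(A)+\E(A'))/\ell_1$. Call their ends $a,b$ and $a',b'$. Lemma \ref{lem:layer}(ii) gives $d(a,a'),d(b,b')\le LR$. Lemma \ref{lem:layer}(iii) and the choice of $\ell_2$ give $d(a,b)>KLR$. Now (C), with $t=LR$, proves \eqref{eq:rung}.

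Start with the classes of points of $C$ joined by $\delta'$-chains in $C$. Each such group $A$ has $\E(A)\le|A|\delta'^p$. Perform $\nu$ rounds, one for each generation, in decreasing order. In a round, link two current groups if they traverse a common gate of that generation, and merge each connected set of linked groups.

Two points of a merged group are connected through a sequence of distinct linked groups. By \eqref{eq:rung}, they are joined by a chain of energy at most $1+2/\nu$ times the sum of $\E$ over those groups. Thus after $j\le\nu$ rounds every group satisfies
\[
\E(A)\le(1+2/\nu)^j|A|\delta'^p\le8|A|\delta'^p .
\]
The groups remain $\delta'$-clusters throughout, which justifies each use of \eqref{eq:rung}. Take the final groups as parts. Properties (i) and (ii) hold. So does the last assertion, because a singleton traverses no gate.

For (iii), fix a gate $g$. Delete its edges from $T$, and let $T^-$ and $T^+$ be the components containing its two ends. A group traverses $g$ exactly when its image meets both. The remaining components contain only gates of larger generation than $g$. Hence every other gate treated in the round of $g$, or later, lies inside $T^-$ or inside $T^+$.

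View the merges as performed one at a time, and in the round of $g$ perform those at $g$ first. After these, at most one group traverses $g$. Each subsequent merge unites two groups whose images both meet $T^-$, or both meet $T^+$. If neither traverses $g$, then their union misses the other component and does not traverse $g$ either. So the number of groups traversing $g$ never increases again.
\end{proof}

\paragraph{Joining the parts.}
A {\em tree over $A\subset X$} is a finite combinatorial tree whose nodes are labelled by points of $A$, with one designated node labelled $x$ for each $x\in A$. We identify each point with its designated node. For any two nodes, $d$ denotes the distance between their labels, and the length of an edge is the value of $d$ on its ends.

\begin{lemma}\label{lem:glue}
There is a number $\Lambda=(\log n)^{O(1)}$, $\Lambda\ge1$, with the following property. Suppose that a tree $S_A$ over $A$ is given for each part $A$ of Lemma \ref{lem:split}. These trees can be joined into a tree $S_C$ over $C$ by adding new nodes and at most $2|C|$ new edges. Each new edge has length at most $\Lambda R$, and its ends are new nodes or points.

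Call a new edge, or a path in some $S_A$ between two points of $A$, a {\em leg}. Any $x,y\in C$ are joined by a walk in $S_C$ consisting of at most
\[
\Lambda\min\big\{(1+d(x,y)/R)^q,\ 1+|C|/D_0\big\}
\]
legs. The ends of each of these legs are within $\Lambda R$ of each other and within $\Lambda(d(x,y)+R)$ of $x$.
\end{lemma}

\begin{proof}
The {\em top} of a part $A$ is the highest node of $\pi(A)$. We first build a tree whose vertices are the hubs and the parts. For each heavy path $Q$, form a {\em block} from the hubs of $Q$, the parts traversing a gate of $Q$, and the parts whose top is on $Q$. Its edges are as follows.
\begin{itemize}
\item[-] Join the two ends of each gate of $Q$ that no part traverses.
\item[-] Join each part to the hubs at the ends of the gates of $Q$ that it traverses.
\item[-] If a part has its top on $Q$ and traverses no gate of $Q$, join it to the nearest hub at or above its top.
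\end{itemize}
The gates of $Q$ traversed by one part are consecutive, and no gate is traversed twice. So the block is a tree.

Call a part of the block {\em foreign} if its top is not on $Q$. Such a part traverses the first gate of $Q$, so there is at most one. It also belongs to a block of smaller generation, namely the one containing its top. If $Q$ does not contain the root and has no foreign part, join its first hub to the nearest hub at or above the parent of that hub.

Add the blocks in increasing order of generation. Each block after the first either shares exactly its foreign part with the earlier ones, or is disjoint from them and is attached by one edge. The result is a tree with fewer than $2|C|$ edges.

Now make each hub $v$ a new node labelled by a point of $\pi^{-1}(v)$, and replace each part $A$ by $S_A$. An edge from $v$ to $A$ is attached to a point of $A$ whose image is nearest to $v$. This defines $S_C$. The ends of each new edge have images within $\ell$ in $T$. We can move through $S_C$ in three ways, with distances measured in $T$.

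(a) {\em Consecutive hubs of a heavy path are joined by at most three legs.} Use the direct edge or the part traversing the gate between them.

(b) {\em A point $x\in A$ is joined by two legs to a hub within $3\ell\nu$ of $\pi x$, whose generation is at most that of the heavy path through $\pi x$.} The path from $\pi x$ to the top of $A$ lies in $\pi(A)$ and meets at most $\nu$ heavy paths. If it has at least $2\ell\nu$ edges, then its first $2\ell\nu+1$ nodes include $2\ell+1$ consecutive nodes of one heavy path. These contain a gate, and $A$ is adjacent to its ends. Otherwise, use the fact that $A$ is adjacent to a hub within $\ell$ of its top, on the same heavy path as the top.

(c) {\em The first hub of a heavy path not containing the root is joined by at most four legs to a hub of smaller generation within $3\ell\nu+1$.} If there is no foreign part, use the direct edge. Otherwise enter the foreign part, go to one of its points mapped to the parent of the hub, and use (b).

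In each case, the ends of all legs used have images within $O(\ell\nu)$ of the start of the move.

Given $x$ and $y$, use (b) to reach hubs $v$ and $v'$. While these lie on different heavy paths, take one of maximal generation, say $v$. The path from $v$ to $v'$ in $T$ passes through the first hub of the heavy path of $v$. Move $v$ there by (a), and then apply (c). When $v$ and $v'$ lie on the same heavy path, join them by (a).

Each move (a) shortens the current path from $v$ to $v'$ by $\ell$. There are at most $2\nu$ moves (c), each displacing one end of that path by $O(\ell\nu)$. The walk therefore has $O(d_T(\pi x,\pi y)+\nu^2)$ legs. The ends of each leg have images within $O(\ell\nu)$ of each other and within $O(\ell\nu^2)$ of the path from $\pi x$ to $\pi y$. Lemma \ref{lem:layer}(ii)--(iv) and \eqref{eq:size} give the stated bounds.
\end{proof}

\subsection{Bounding the distortion}

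The trees just constructed have paths of controlled diameter, but these paths may be too long. The next lemma removes the contribution of portions that make little progress.

Let $S$ be a tree over $X$ and let $\Delta\ge1$. For nodes $a,b$, let $m(a,b)$ be the largest length of an edge of the path $S[a,b]$, with $m(a,a)=0$. Let $\omega(a,b)$ be the diameter of the set of labels on this path. The {\em span} of the path is $d(a,b)$, and the path is {\em taut} if $d(a,b)>\Delta m(a,b)$. Let $V(a,b)$ be the largest total span of a family of edge-disjoint taut subpaths of $S[a,b]$.

\begin{lemma}\label{lem:taut}
For any finite metric space $X$, any tree $S$ over $X$ and any $\Delta\ge1$, there is a tree metric $\tau$ on $X$ such that
\[
d\le\tau\le6(\Delta m+\omega+V).
\]
\end{lemma}

\begin{proof}
Root $S$. For a node $x$, let $H(x)$ be the maximum of $\sum_i(d(a_i,b_i)-\Delta m(a_i,b_i))$ over all families, possibly empty, of edge-disjoint subpaths $S[a_i,b_i]$ of the path from the root to $x$. If $w$ is an ancestor of $x$, then $H(w)\le H(x)$ and
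\begin{equation}\label{eq:H}
d(w,x)-\Delta m(w,x)\le H(x)-H(w)\le\omega(w,x)+V(w,x).
\end{equation}
For the first inequality, add $S[w,x]$ to an optimal family for $w$. For the second, take an optimal family for $x$ consisting of taut paths. The members below $w$ contribute at most $V(w,x)$. At most one member has $w$ in its interior, and truncating it at $w$ loses at most $\omega(w,x)$. What remains is a family for $w$.

For an edge $e$, let $e^-$ be its end nearer to the root. Define $\mu(x,y)$ as the minimum of $H(x)$, $H(y)$ and the numbers $H(e^-)-\Delta|e|$ for $e\in S[x,y]$. Then $\mu(x,x)=H(x)$ and $\mu(x,z)\ge\min(\mu(x,y),\mu(y,z))$. So
\[
\tau_0(x,y)=H(x)+H(y)-2\mu(x,y)
\]
is a tree metric.

Let $w$ be the lowest common ancestor of $x$ and $y$, and write $m,\omega,V$ for the values at $(x,y)$. We have $H(w)-\Delta m\le\mu(x,y)\le H(w)$. With \eqref{eq:H} this gives
\[
d(x,y)-2\Delta m\le\tau_0(x,y)\le2\omega+V+2\Delta m .
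\]
A longest edge of $S[x,y]$ lies, say, between $w$ and $x$. Then $\mu(x,y)\le H(x)-\Delta m$ and $\mu(x,y)\le H(y)$, so $\tau_0(x,y)\ge\Delta m$. Hence $3\tau_0\ge d$, and $\tau=3\tau_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $B=\exp(\sqrt{\log n})>2$ and $J=\lceil\sqrt{\log n}\,\rceil$, so that $B^J\ge n$. We write $f\lesssim g$ if $f\le n^{o(1)}g$, where the factor depends only on $n$ and the fixed parameters. Note that $B$, $J$ and $(2\Lambda)^{O(J)}$ are all $\lesssim1$.

The space $X$ is a $\delta$-cluster for any $\delta\ge\operatorname{diam}X$. Apply Lemma \ref{lem:split} recursively, dividing the scale by $B$ each time. Stop when the scale is below the least distance in $X$, at which point all clusters are singletons. At every scale $\delta$ we have a partition of $X$ into $\delta$-clusters, and points at distance at most $\delta$ share a cluster. Starting from one-node trees and applying Lemma \ref{lem:glue} in the reverse order gives a tree $S$ over $X$. Let $\tau$ be the tree metric of Lemma \ref{lem:taut} for
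\[
\Delta=n^{1/(q(p+1))} .
\]

Fix distinct $x,y\in X$ and let $\delta_0$ be the smallest scale that is at least $d(x,y)$. Put $\delta_i=\delta_0B^{-i}$ and $R_i=D_0\delta_i$. Then
\begin{equation}\label{eq:R0}
R_0\lesssim n^{1/p}d(x,y).
\end{equation}
Clusters of scale $\delta_i$, their trees, and the new edges added to form those trees are said to have level $i$. The path $P=S[x,y]$ lies in a tree of level $0$, so $m(x,y)\le\Lambda R_0$. We make three estimates, using the fact that a walk in a tree contains the path between its ends.

{\em Diameters.} Let $a,b$ be points of a cluster of level $i$ with $d(a,b)\le\Lambda R_{i-1}$. In the walk of Lemma \ref{lem:glue}, each leg that is not a new edge joins two points of a cluster of level $i+1$ at distance at most $\Lambda R_i$. By induction from the finest scale, every label on $S[a,b]$ is within
\[
\sum_{j\ge i}\Lambda(\Lambda R_{j-1}+R_j)\lesssim R_i
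\]
of $a$. So there is $\Theta\lesssim1$ such that $\omega(a,b)\le\Theta R_i$ for all such $i,a,b$. In particular $\omega(x,y)\le\Theta R_0$.

{\em Subpaths of large span.} Join $x$ to $y$ by the walk of Lemma \ref{lem:glue}. Replace each leg that is not a new edge by the corresponding walk at the next level, and repeat. The first walk has at most $2^q\Lambda$ legs, and each repetition multiplies the number of pieces by at most $\Lambda(1+\Lambda B)^q$. Thus, for $0\le i\le J$, the edges of $P$ are covered by $\lesssim B^{qi}$ paths. Each of them is a single edge or has label diameter at most $\Theta R_i$.

A taut subpath of $P$ has at least two edges. If its span exceeds $\Theta R_i$, it is not contained in any of the covering paths. The covering path containing its first edge then ends, or leaves $P$, at one of its interior nodes. Each covering path meets $P$ in a subpath, so it can play this role only once in an edge-disjoint family. Hence
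\begin{equation}\label{eq:count}
\text{an edge-disjoint family has $\lesssim B^{qi}$ taut subpaths of span more than $\Theta R_i$.}
\end{equation}

{\em Number of edges.} Let $N_i$ be the number of edges of $P$ of level at most $i$, with $N_{-1}=0$. The path $P$ meets at most $1+N_{i-1}$ trees of level $i$. It meets the tree of a cluster $A$ in a path between two points of $A$. By Lemma \ref{lem:glue}, that path has at most $\Lambda(1+|A|/D_0)$ edges of level $i$. Therefore
\[
N_i\le N_{i-1}+\Lambda(1+N_{i-1})+\Lambda n/D_0,
\qquad\text{and so}\qquad N_J\lesssim n^{1/q}.
\]
There are at most $2n$ edges at each level. Those of level more than $J$ have total length at most $\sum_{i>J}2n\Lambda R_i\le2\Lambda R_0$.

We can now bound $V(x,y)$. Take an edge-disjoint family of taut subpaths of $P$. In a member of span $s$, all edges are shorter than $s/\Delta$. If it has fewer than $\Delta/2$ edges of level at most $J$, then its other edges have total length at least $s/2$. Such members have total span at most $4\Lambda R_0$.

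The number $N$ of remaining members satisfies $N\le2N_J/\Delta\lesssim n^{1/q}/\Delta=\Delta^p$. Those of span at most $\Theta R_J$ contribute at most $N\Theta R_0/n\lesssim R_0$. Every other one has its span in $(\Theta R_i,\Theta R_{i-1}]$ for some $1\le i\le J$. By \eqref{eq:count}, the contribution for a given $i$ is
\[
\lesssim\min(N,B^{qi})\,B^{-i}R_0\le N^{1/p}(B^{qi})^{1/q}B^{-i}R_0\lesssim\Delta R_0 .
\]
Thus $V(x,y)\lesssim\Delta R_0$. Lemma \ref{lem:taut} and \eqref{eq:R0} give
\[
d(x,y)\le\tau(x,y)\lesssim\Delta\,n^{1/p}d(x,y)=n^{2/(p+1)}d(x,y),
\]
because $\frac1p+\frac{p-1}{p(p+1)}=\frac2{p+1}$.
\end{proof}

\section{Examples and the threshold}\label{sec:lower}

All our examples are obtained by changing the metric of a circle. The first is a cyclic form of the classical snowflake. In the second, the snowflake exponent varies slowly with the scale, so that $k$ points cannot detect both the cycle and its straightness at small scales.

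\begin{theorem}\label{thm:lower}
Let $k\ge4$.
\begin{itemize}
\item[(i)] If $0<s\le1$ and $c\ge(k-1)^s$, then $F(n,k,c)=\Omega(n^s)$.
\item[(ii)] If $0<s_*\le1$ and $c\ge60k^\theta$, where $\theta=\max_{0\le s\le s_*}s(1-s)$, then $F(n,k,c)=\Omega(n^{s_*})$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho$ be the arc distance on a circle of length one. Let $\varphi$ be an increasing function on $[0,1]$ with $\varphi(0)=0$ and $\varphi(y)/y$ nonincreasing. Then $\varphi$ is subadditive, and $d=\varphi(\rho)$ is a metric. Let $X_n$ consist of $n\ge3$ equally spaced points with this metric.

Suppose that $d\le\tau\le Dd$ for a tree metric $\tau$ on $X_n$. Apply Lemma \ref{lem:tree} with $b=0$ and $\e=1$ to the regular $n$-gon. It has a triangulation whose edges have $\tau$-length at most $2D\varphi(1/n)$. A triangle containing the centre has two vertices at arc distance at least $1/3$. Hence
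\begin{equation}\label{eq:cycle}
D\ge\frac{\varphi(1/3)}{2\varphi(1/n)} .
\end{equation}

(i) Take $\varphi(y)=y^s$, so that \eqref{eq:cycle} gives $D=\Omega(n^s)$. On a subset $Y$ with at most $k$ points, let $u(x,y)$ be the least possible length of the longest step of a chain in $Y$ from $x$ to $y$. This is an ultrametric with $u\le d$. An optimal chain can be taken with at most $k-1$ steps, one of which has arc length at least $\rho(x,y)/(k-1)$. So $d\le(k-1)^su$, and $(k-1)^su$ is a suitable tree metric on $Y$.

(ii) Choose $\eta>0$ so small that $\eta(\log k)^2\le2\log2$ and $k^\zeta\le2$, where $\zeta=\sqrt{2\eta\log k}+\eta\log k$. Put
\[
\beta(v)=\min(s_*,\eta v),\qquad
\varphi(y)=\exp\Big(-\int_0^{\log(1/y)}\beta(v)\,dv\Big)\quad(0<y\le1).
\]
Since $0\le\beta\le1$, this function is admissible. We have $\varphi(1/n)=O(n^{-s_*})$, so \eqref{eq:cycle} gives $D=\Omega(n^{s_*})$. It remains to check the local condition.

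Let $Y\subset X_n$ have at most $k$ points. Cut the circle in a largest gap of $Y$, which has length at least $1/k$. Let $\rho'$ be the distance along the resulting interval and put $d'=\varphi(\rho')$. We have $\rho'\ge\rho$, with equality unless $\rho\ge1/k$. Since $1/2\le\varphi\le1$ on $[1/k,1]$, it follows that $d\le d'\le2d$.

Apply Lemma \ref{lem:taut} to $(Y,d')$, with $S$ the path through $Y$ in its natural order and $\Delta=2k^\theta$. Fix two points at $\rho'$-distance $y>0$ and put $s=\beta(\log(1/y))$. For this pair, $m\le\omega=\varphi(y)$. Consider an edge-disjoint family of taut subpaths between the two points. The members of span at most $\varphi(y)/k$ have total span at most $\varphi(y)$.

Let another member have $\rho'$-length $z$ and $j<k$ edges. The integral of $\beta$ from $\log(1/y)$ to $\log(1/z)$ is less than $\log k$. Since $\beta$ is nonnegative and $\eta$-Lipschitz, an increase of $a$ over this interval forces an integral of at least $a^2/(2\eta)$. So $\beta(\log(1/z))\le s+\sqrt{2\eta\log k}$, and $\beta\le s+\zeta$ up to $\log(k/z)$. Some edge of the member has $\rho'$-length at least $z/j$. Tautness gives
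\[
2k^\theta<\frac{\varphi(z)}{\varphi(z/j)}\le j^{s+\zeta}\le2j^s .
\]
As $\theta\ge s(1-s)$, this forces $s>0$ and $j>k^{1-s}$. There are thus fewer than $k^s$ such members.

Their $\rho'$-lengths $z_i$ sum to at most $y$. Since $\beta$ is nondecreasing, $\varphi(z_i)\le(z_i/y)^s\varphi(y)$. By concavity their total span is at most $(k^s)^{1-s}\varphi(y)\le k^\theta\varphi(y)$. So $V\le(1+k^\theta)\varphi(y)$, and
\[
d\le d'\le\tau\le6(3k^\theta+2)\,d'\le60k^\theta d .\qedhere
\]
\end{proof}

Combining Theorems \ref{thm:upper} and \ref{thm:lower} gives the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $k\ge4$ and $c>1$.
\begin{itemize}
\item[(i)] If $c\ge60k^{1/4}$, then $F(n,k,c)=\Theta(n)$.
\item[(ii)] If $c\le k^{1/4}/72$, then $F(n,k,c)=O(n^{2/3})$.
\item[(iii)] If $k\to\infty$, with $c$ bounded away from $1$ and $\log c=o(\log k)$, then
\[
\frac{\log c}{\log k}\le\alpha(k,c)\le(2+o(1))\frac{\log c}{\log k}.
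\]
\end{itemize}
\end{theorem}

\begin{proof}
For (i), use Theorem \ref{thm:lower}(ii) with $s_*=1$ and $\theta=1/4$, together with $F\le n-1$.

For (ii), take $\e=1$, so that $\lambda=4c$. Since $10^5(4c)^4<(72c)^4\le k$, condition \eqref{eq:k} holds for some $p>2$, and then $2/(p+1)<2/3$.

The lower bound in (iii) is Theorem \ref{thm:lower}(i) with $s=\log c/\log k$. For the upper bound take $\e=1/\log k$, so that $\log\lambda=(1+o(1))\log c$. Choose $p$ to give equality in \eqref{eq:k}. Then $p+2=(1+o(1))\log k/\log c$, which tends to infinity, and Theorem \ref{thm:upper} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

The threshold for sublinear distortion is now known up to an absolute constant factor in $c$. Below it, the exponent is not determined exactly. For $c=k^\theta$ with fixed $0<\theta<1/4$ and $k\to\infty$, Theorem \ref{thm:upper} with $\e=1$ and Theorem \ref{thm:lower}(ii) give
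\[
\frac{1-\sqrt{1-4\theta}}2-o(1)\le\alpha(k,c)\le\frac{2\theta}{1-\theta}+o(1).
\]
The ratio of these bounds tends to $2$ as $\theta\to0$. As $\theta\to1/4$ they tend to $1/2$ and $2/3$.

Most of the gap for small $\theta$ arises in the last step of the proof. The paths of the tree $S$ have label diameter at most $n^{1/p+o(1)}$ times their span, and converting diameter into length costs a further factor $\Delta$. We expect that these two costs can be added instead of multiplied, but we have not proved it.

A second open point is the nearly isometric range. Condition \eqref{eq:k} forces $\e$ to be at least of order $k^{-1/4}$, so our upper bound does not tend to zero as $c\to1$ with $k$ fixed. It would be interesting to know whether the bound of \cite{ABK} also improves by a factor $\log k$ in the exponent in that range.

\end{document}
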